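\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{dsfont}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{theorem}{section}

\newcommand{\unit}{\mathds{1}}
\DeclareMathOperator{\Ver}{Ver}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\uHom}{\underline{Hom}}
\DeclareMathOperator{\uEnd}{\underline{End}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\sVec}{sVec}
\DeclareMathOperator{\Vecc}{Vec}
\DeclareMathOperator{\Fun}{Fun}
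\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\Indec}{Idc}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\Young}{\mathbf{Young}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\mD}{\mathfrak{D}}
\newcommand{\mF}{\mathfrak{F}}
\newcommand{\mN}{\mathbb{N}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}

\title[Polynomial functors and universal tensor categories]{Polynomial functors and universal tensor categories in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In characteristic zero, the universal symmetric tensor category generated by an object is determined by its dimension and by the Schur functors that annihilate it. We prove analogues in characteristic $p>0$, with polynomial functors in the role of Schur functors and with no assumption on growth. We establish the universal property of Deligne's categories $\Rep\GL_t$, $t\in\mZ_p$. We then classify, up to local isomorphism, all objects in the tensor categories that resemble $\Ver_p$ in degree $p$ or $\Ver_4^+$ in degree $4$. In characteristic $2$ these include all Frobenius exact tensor categories.
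\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Every object $X$ of a symmetric tensor category is the image of the generator of a universal tensor category $\cU(X)$, consisting of representations of $\GL(X)$. To determine these categories is to classify objects up to local isomorphism, meaning isomorphism over some non-zero commutative algebra. In characteristic zero this has been done. By \cite{De2}, an object annihilated by a Schur functor is locally a super vector space. By the theorem of Entova-Aizenbud, Hinich and Serganova \cite{EHS}, which answers a question in \cite{De3}, every other object is determined locally by its dimension $t$, and $\cU(X)$ is the abelian version of the interpolation category $\Rep\GL_t$.

In characteristic $p>0$, the structure theory has concentrated on moderate growth. Frobenius exact categories of moderate growth fibre over $\Ver_p$ by \cite{CEO1}, and finite tensor categories fibre over the higher Verlinde categories of \cite{BEO} by \cite{CF2, OA}. Beyond moderate growth much less is known. Deligne used ultraproducts to construct interpolation categories with a parameter $t\in\mZ_p$, see \cite{EHO, Ha}, and by \cite{Co2} the universal categories are distinguished by the complexes of mixed tensors that they make exact. To our knowledge, no intrinsic criterion was available for recognising these categories. The natural replacements for Schur functors are the polynomial functors of \cite{Co3}. Coulembier and Hu \cite{CH} classified the simple, additive and exact ones for $\Ver_4^+$, and determined which objects see all polynomial functors of a given degree. We show that polynomial functors also control the non-polynomial representations of $\GL(X)$, for objects of arbitrary growth.

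After some generalities in Section~\ref{sec:local}, we prove the analogue of the theorem of \cite{EHS} in Section~\ref{sec:young}. Theorem~\ref{thm:young} applies to any object $X$ of any tensor category. It states that $\cU(X)\simeq\Rep\GL_t$ if and only if $X$ has $p$-adic dimension $t$ and the symmetric group representations occurring in its tensor powers are precisely the Young modules. For the proof we send the tilting modules of bounded degree for a large $\GL_N$ to mixed tensors of $X$. The main point is that the resulting functor on derived categories is $t$-exact. One half of this follows from a Koszul complex, and the other half from duality.

Section~\ref{sec:class} contains the classification. Let $\cV$ be $\Ver_p$ or $\Ver_4^+$, and set $q=p$ or $q=4$ respectively. We consider the tensor categories which have no more polynomial functors of degree $q$ than $\cV$, and on which the Frobenius functor of degree $q$ is exact. By Theorem~\ref{thm:class}, every object of such a category is locally isomorphic to
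\[\bigoplus_{M\in\Indec\cV}V_{t_M}\otimes M,\qquad\text{for unique }t_M\in\mN\sqcup\mZ_p.\]
Here $V_t$ is a vector space of dimension $t$ if $t\in\mN$, and the generator of $\Rep\GL_t$ if $t\in\mZ_p$. For $\Ver_4^+$, the two parameters are read off from the simple additive functors found in \cite{CH}. In characteristic $2$, the case $\cV=\Ver_2$ covers all Frobenius exact categories, and hence all semisimple ones. We do not obtain a classification in every tensor category. For $p>2$ we do not know whether our condition in degree $p$ already follows from Frobenius exactness, as it does for moderate growth, and we do not treat the other higher Verlinde categories.

\section{Preliminaries}\label{sec:prel}

Throughout, $k$ is an algebraically closed field of characteristic $p>0$.

\subsection{Tensor categories}\label{sec:tens}

We follow the conventions of \cite[\S 2.1]{CH}, see also \cite{EGNO}. Tensor categories and tensor functors are symmetric, objects have finite length, and tensor functors are exact, hence faithful. There is no condition on growth. We write $\omega$ for any exact faithful $k$-linear functor from a tensor category to $\Vecc$, and $\Indec\cC$ for the set of isomorphism classes of indecomposable objects in $\cC$.

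A {\bf cover} in $\cC$ is a non-zero commutative algebra $R$ in the ind-completion of $\cC$. The functor $R\otimes-$ is exact and faithful, and a tensor product of covers is a cover. For $X\in\cC$ we set
\[\cU(X):=\Rep(\GL(X),\varepsilon),\]
the tensor category of $\GL(X)$-representations in $\cC$ on which the fundamental group of $\cC$ acts in the natural way. It is generated by $X$ and has a forgetful tensor functor to $\cC$.

We denote by $\Gamma^dX$ and $S^dX$ the invariants and coinvariants of $S_d$ on $X^{\otimes d}$, and by $\Lambda^dX$ the image of the skew symmetriser. For a sequence $\alpha$ of natural numbers we write $\Lambda^\alpha=\Lambda^{\alpha_1}\otimes\Lambda^{\alpha_2}\otimes\cdots$, and similarly $\Gamma^\alpha$ and $S^\alpha$. If a finite group $H$ acts on an object $M$, then $T_H(M)$ is the image of $M^H\to M_H$.

The simple objects of $\Ver_p$ are $L_1=\unit,\ldots,L_{p-1}$. For $p>2$ we have $\Ver_p=\sVec\boxtimes\Ver_p^+$, where $\Ver_p^+$ is spanned by the $L_i$ with $i$ odd, the odd line is $\bar\unit=L_{p-1}$, and $L_{p-i}\simeq\bar\unit\otimes L_i$. For $p=2$, an object of $\cC\boxtimes\Ver_4^+$ is a pair $(Y,\delta)$ of an object $Y\in\cC$ and an endomorphism with $\delta^2=0$, and $\delta$ acts on tensor products as a derivation, see \cite[\S 2.2]{CH}. We have $\Indec\Ver_4^+=\{\unit,P\}$.

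\subsection{Polynomial functors}\label{sec:pol}

We recall some notions from \cite{Co3} and \cite[\S 3]{CH}. For $X\in\cC$, the category $\bB^d_X\subset\Rep S_d$ consists of the direct sums of direct summands of $\omega(X^{\otimes d})$. It does not depend on $\omega$. We write $\bB_X=(\bB_X^d)_d$ and $\bB[\cC]=\sum_X\bB_X$. The system $\bB[\Vecc]=\Young$ consists of the direct sums of Young modules.

A {\bf polynomial functor} of degree $d$ is a $k$-linear functor $F:\Rep S_d\to\Vecc$. It can be evaluated on an object $X$ of any tensor category, which gives an object $\mF(X)$ with $\omega\mF(X)\simeq F(\omega(X^{\otimes d}))$. The evaluation depends only on the restriction of $F$ to $\bB_X^d$, is exact in $F$, and commutes with tensor functors. There are action morphisms
\begin{equation}\label{eq:action}
\Gamma^d\uHom(X,Y)\otimes\mF(X)\to\mF(Y),
\end{equation}
compatible with composition. For an indecomposable $M\in\Rep S_d$, the simple top $D_M$ of $\Hom_{S_d}(M,-)$ satisfies $\mD_M(X)\neq0$ if and only if $M\in\bB_X^d$.

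Let $\Pol=\bigoplus_d\Fun_k(\Young^d,\Vecc)$ be the category of classical strict polynomial functors of \cite{FS}. By \cite{EHO}, every object $X$ has a $p$-adic dimension $t=\Dim X\in\mZ_p$, defined by $\sum_j\dim(S^jX)z^j=(1-z)^{-t}$.

\begin{lemma}\label{lem:eval}
If $\bB_X\subset\Young$, then evaluation at $X$ is an exact symmetric monoidal functor $\Pol\to\cC$, which sends $\Gamma^\alpha$, $S^\alpha$, $\Lambda^\alpha$ to $\Gamma^\alpha X$, $S^\alpha X$, $\Lambda^\alpha X$. It is faithful if and only if $\bB_X=\Young$. Moreover $\dim\Lambda^cX=\binom{\Dim X}{c}$ for all $c$.
\end{lemma}
\begin{proof}
The claims on exactness and faithfulness were recalled above. On the projective generators $\Gamma^\alpha$ the evaluation is the symmetric monoidal functor $\Gamma^\alpha\mapsto\Gamma^\alpha X$, and the monoidal structure extends to $\Pol$ by right exactness. The functors $S^d$ and $\Lambda^d$ are obtained from the $d$-th tensor power as a cokernel and as an image, so they have the stated values. The last claim follows from the relation $\sum_i(-1)^i[\Lambda^i][S^{d-i}]=0$, $d>0$, in the Grothendieck ring of $\Pol$.
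\end{proof}

For $F\in\Pol$ we write simply $F(X)$ for this evaluation.

\subsection{Frobenius functors}\label{sec:frob}

We will use the following facts.

\begin{itemize}
\item[(F1)] The Frobenius functor $\Fr:\cC\to\cC\boxtimes\Ver_p$, $X\mapsto\bigoplus_i\Fr_iX\boxtimes L_i$, is additive and symmetric monoidal. Here $\Fr_i$ is the polynomial functor of degree $p$ that records the Jordan blocks of size $i$ of the cyclic group $C_p$, so that $\Fr_1X=T_{C_p}(X^{\otimes p})$. The category $\cC$ is {\bf Frobenius exact} if $\Fr$ is exact. This holds if and only if $\Fr(u)\neq0$ for every non-zero $u:\unit\to X$. See \cite{Co1, EO, CEO1}.
\item[(F2)] For $p>2$ and $L\in\Ver_p^+$ we have $\Fr(L)\simeq\unit\boxtimes L$, see \cite{Os}.
\item[(F3)] Set $\Fr_+^{(r)}X=T_{S_{p^r}}(X^{\otimes p^r})$ and $\Fr_+=\Fr_+^{(1)}$. If $\cC$ is Frobenius exact, then $\Fr_+^{(r)}\simeq(\Fr_+)^r$, see \cite[Lemma~5.1]{CEO1}.
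\item[(F4)] Let $p=2$. By \cite{CF1}, see also \cite[\S 4.4]{CH}, there is a functor $\Theta:\Rep S_4\to\Ver_4$ such that
\[\Phi:\cC\to\cC\boxtimes\Ver_4,\qquad X\mapsto(\cC\boxtimes\Theta)(X^{\otimes4}),\]
is additive and symmetric monoidal for every $\cC$, and such that for $\cC=\Ver_4^+$ it is exact with values in $\Vecc\boxtimes\Ver_4$.
\item[(F5)] Let $p=2$. Subquotients of additive polynomial functors are additive. There are exactly two simple additive polynomial functors of degree $4$ on $\Ver_4^+$, namely $\Fr_+^{(2)}$ and $\Fr_{\odd}$. They send $\unit^m\oplus P^n$ to $\unit^m$ and to $\unit^n$ respectively. See \cite[\S 3.3, \S 4.4]{CH}.
\end{itemize}

When $\Fr$ or $\Phi$ is exact, it is a tensor functor after the $k$-linear structure of the source is twisted by a power of the Frobenius automorphism of $k$. We then call it a twisted tensor functor.

\subsection{Deligne's categories}\label{sec:deligne}

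Let $t\in\mZ_p$, and choose natural numbers $n_i\to\infty$ that converge $p$-adically to $t$. In an ultraproduct of the categories $\Rep_{\Fp}\GL_{n_i}$, the vector representations generate a tensor category over $\Fp$. This construction is due to Deligne, see \cite{EHO, Ha, Co2}. We denote its extension of scalars to $k$ by $\Rep\GL_t$, and its generator by $V_t$. That the choices do not matter will follow from Theorem~\ref{thm:young}.

There is an exact faithful monoidal functor from $\Rep\GL_t$ to an ultrapower of $\Vecc$. Vanishing, exactness and dimensions of polynomial functors can therefore be checked on vector spaces. In particular $\Rep\GL_t$ is Frobenius exact, and
\[\bB_{V_t}=\bB[\Rep\GL_t]=\Young,\qquad\Dim V_t=t.\]

We use the {\em disjoint} union $\mN\sqcup\mZ_p$ as a set of labels, and set $V_t=\unit^t\in\Vecc$ for $t$ in its first part. Direct sums and tensor products of objects from different categories are taken in the Deligne product.

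\section{Generalities on local isomorphisms}\label{sec:local}

\subsection{Locally isomorphic objects}

For $X,Y\in\cC$, let $\cO(X,Y)$ be the quotient of the algebra $\Sym(X\otimes Y^*)\otimes\Sym(X^*\otimes Y)$ by the relations which say that the two universal morphisms between $X$ and $Y$ are mutually inverse. It represents the functor that sends a commutative algebra $R$ to the set of $R$-linear isomorphisms $R\otimes X\to R\otimes Y$.

\begin{definition}
Objects $X\in\cC$ and $Y\in\cD$ are {\bf locally isomorphic}, written $X\sim Y$, if the algebra $\cO(X\boxtimes\unit,\unit\boxtimes Y)$ in $\cC\boxtimes\cD$ is non-zero.
\end{definition}

\begin{lemma}\label{lem:sim}
Let $X\in\cC$ and $Y\in\cD$.
\begin{enumerate}
\item Let $F:\cC\to\cC'$ and $G:\cD\to\cC'$ be tensor functors. Then $X\sim Y$ if and only if $R\otimes FX\simeq R\otimes GY$ for some cover $R$ in $\cC'$. In particular $X\sim FX$.
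\item The relation $\sim$ is an equivalence relation, compatible with direct sums, tensor products and polynomial functors.
\item If $X\sim Y$, then $\bB_X=\bB_Y$, $\dim X=\dim Y$ and $\Dim X=\Dim Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
The tensor functor $\cC\boxtimes\cD\to\cC'$ induced by $F$ and $G$ is faithful and sends $\cO(X\boxtimes\unit,\unit\boxtimes Y)$ to $\cO(FX,GY)$. This gives (1). For (2), we can move all objects to one category and take the tensor product of the covers involved. An isomorphism $R\otimes X\simeq R\otimes Y$ induces an $S_d$-equivariant isomorphism $R\otimes X^{\otimes d}\simeq R\otimes Y^{\otimes d}$, and evaluation of polynomial functors commutes with $R\otimes-$. Dimensions can be computed over $R$, so (3) follows by applying (2) to the functors $D_M$ and $S^j$.
\end{proof}

The next result is Tannakian formalism, used in the same way in \cite{EHS}.

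\begin{proposition}\label{prop:U}
The following are equivalent for $X\in\cC$ and $Y\in\cD$:
\begin{enumerate}
\item $X\sim Y$;
\item there is a tensor equivalence $\cU(Y)\to\cU(X)$ that sends $Y$ to $X$;
\item there is a tensor functor $\cU(Y)\to\cC$ that sends $Y$ to $X$.
\end{enumerate}
\end{proposition}
\begin{proof}
Clearly (2) implies (3), and (3) implies (1) by Lemma~\ref{lem:sim}. Assume (1). For a tensor functor $F:\cC\to\cC'$, the automorphism group scheme of the composite $\cU(X)\to\cC\to\cC'$ is $\GL(FX)$. Hence $\cU(X)\simeq\cU(FX)$ by \cite[Th\'eor\`eme~8.17]{De1}, see also \cite{CEO2}. We may thus assume $\cC=\cD$. The cover $\cO=\cO(X,Y)$ defines a bitorsor for $\GL(X)$ and $\GL(Y)$. By faithfully flat descent, $W\mapsto(\cO\otimes W)^{\GL(Y)}$ is a tensor equivalence $\Rep\GL(Y)\to\Rep\GL(X)$ that sends $Y$ to $X$. The fundamental group acts on $\cO$ through its images in $\GL(X)$ and $\GL(Y)$, so the equivalence restricts to $\cU(Y)\simeq\cU(X)$.
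\end{proof}

\subsection{Local summands and a Koszul complex}

For $X\in\cC$ and $n\in\mN$, consider the algebra
\[A_n(X)=\Sym(X^{\oplus n})\otimes\Sym((X^*)^{\oplus n})=\bigoplus_{\alpha,\beta\in\mN^n}S^\alpha X\otimes S^\beta X^*.\]
Let $c_{ij}:\unit\to A_n(X)$ be the coevaluation into the $i$-th copy of $X$ times the $j$-th copy of $X^*$. We say that $\unit^n$ is a {\bf local summand} of $X$ if $R^n$ is a direct summand of the $R$-module $R\otimes X$ for some cover $R$. The method of the following lemma goes back to \cite{De2} and \cite{Co1}.

\begin{lemma}\label{lem:split}
If $\Lambda^n(\Fr_+^{(r)}X)\neq0$ for all $r$, then $\unit^n$ is a local summand of $X$.
\end{lemma}
\begin{proof}
Over $A=A_n(X)$ there are universal morphisms $A^n\to A\otimes X\to A^n$ whose composite is the matrix $(c_{ij})$. It suffices to show that $\Delta=\det(c_{ij})$ is not nilpotent, because we can then take $R=A[\Delta^{-1}]$. For $q=p^r$ we have $\Delta^q=\det(c_{ij}^q)$. Under $S^qX\otimes S^qX^*=\uHom(\Gamma^qX,S^qX)$, the element $c_{ij}^q$ is the canonical morphism, with image $\Fr_+^{(r)}X$. Hence $\Delta^q$ corresponds to the composite
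\[(\Gamma^qX)^{\otimes n}\twoheadrightarrow(\Fr_+^{(r)}X)^{\otimes n}\to(\Fr_+^{(r)}X)^{\otimes n}\hookrightarrow(S^qX)^{\otimes n},\]
with the skew symmetriser in the middle. This is non-zero by assumption.
\end{proof}

Let $K(X)$ be the Koszul complex of $A_n(X)$ with respect to the $n^2$ elements $c_{ij}$. It is a direct sum of bounded complexes $K(X)_{\alpha,\beta}$, for $\alpha,\beta\in\mN^n$. The terms of $K(X)_{\alpha,\beta}$ are direct sums of objects $S^{\alpha'}X\otimes S^{\beta'}X^*$ with $|\alpha'|\le|\alpha|$ and $|\beta'|\le|\beta|$.

\begin{lemma}\label{lem:koszul}
If $\unit^{n^2}$ is a local summand of $X$, then $K(X)$ has homology only in degree $0$.
\end{lemma}
\begin{proof}
Write $R\otimes X\simeq R^{n^2}\oplus X'$, and index the basis of $R^{n^2}$ by pairs $l\in\{1,\ldots,n\}^2$. Then
\[R\otimes A_n(X)\simeq k[x_{l,i},y_{l,j}]\otimes A',\qquad c_{ij}=\sum_lx_{l,i}\,y_{l,j}+c'_{ij},\]
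where $A'$ and $c'_{ij}$ are formed from $X'$. Give the variables $x_{(i,j),i}$ and $y_{(i,j),j}$ weight $1$, and give all other variables and $A'$ weight $0$. The leading term of $c_{ij}$ is then $x_{(i,j),i}\,y_{(i,j),j}$. This defines a filtration on $R\otimes K(X)$, which is finite on each $(\alpha,\beta)$-component. The associated graded complex is the tensor product of $A'$ with the Koszul complex of $n^2$ pairwise coprime monomials, so it has homology only in degree $0$. The same follows for $R\otimes K(X)$, and hence for $K(X)$.
\end{proof}

\section{The universal property of $\Rep\GL_t$}\label{sec:young}

\begin{theorem}\label{thm:young}
Let $X$ be an object of a tensor category $\cC$ and let $t\in\mZ_p$. The following are equivalent:
\begin{enumerate}
\item $\bB_X=\Young$ and $\Dim X=t$;
\item $X\sim V_t$;
\item there is a tensor functor $\Rep\GL_t\to\cC$ that sends $V_t$ to $X$;
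\item there is a tensor equivalence $\Rep\GL_t\to\cU(X)$ that sends $V_t$ to $X$.
\end{enumerate}
\end{theorem}

The proof occupies the rest of this section.

\subsection{Partial traces}

Comultiplication and multiplication of the exterior algebra give morphisms $\Lambda^{a+b}\to\Lambda^a\otimes\Lambda^b$ and $\Lambda^a\otimes\Lambda^b\to\Lambda^{a+b}$ in $\Pol$, called splits and merges. The space $\Hom_{\Pol}(\Lambda^\lambda,\Lambda^\mu)$ has a basis $\{\xi_A\}$ labelled by the matrices $A=(a_{ij})$ over $\mN$ with row sums $\lambda$ and column sums $\mu$, see for instance \cite[\S 4]{BEEO}. The morphism $\xi_A$ splits each $\Lambda^{\lambda_i}$ into $\bigotimes_j\Lambda^{a_{ij}}$, permutes the factors, and merges each $\bigotimes_i\Lambda^{a_{ij}}$ into $\Lambda^{\mu_j}$.

\begin{lemma}\label{lem:trace}
For every $h:\Lambda^\alpha\otimes\Lambda^c\to\Lambda^\beta\otimes\Lambda^c$ in $\Pol$, there is an element
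\[h'\in\Hom_{\Pol}(\Lambda^\alpha,\Lambda^\beta)\otimes k[d_1,\ldots,d_c]\]
with the following property. For every object $X$ with $\bB_X\subset\Young$, the partial trace of $h(X)$ over $\Lambda^cX$ is the evaluation of $h'$ at $X$ and $d_j=\dim\Lambda^jX$.
\end{lemma}
\begin{proof}
We use induction on $c$, and we can take $h=\xi_A$. Let $j$ be the entry of $A$ that connects the last factor of the source with the last factor of the target, and set $m=c-j$.

If $j=c$, then $h=h_0\otimes\Lambda^c$ and we take $h'=d_ch_0$.

If $j=0$, then $h=(h_2\otimes\Lambda^c)\circ(\Lambda^\gamma\otimes\tau)\circ(h_1\otimes\Lambda^c)$, where $\tau$ is the braiding of $\Lambda^c\otimes\Lambda^c$, for certain $h_1:\Lambda^\alpha\to\Lambda^\gamma\otimes\Lambda^c$ and $h_2:\Lambda^\gamma\otimes\Lambda^c\to\Lambda^\beta$. The partial trace of $\tau$ is the identity, so we take $h'=h_2\circ h_1$.

If $0<j<c$, then up to a sign $h=(\Lambda^\beta\otimes\mu)\circ(h_0\otimes\Lambda^j)\circ(\Lambda^\alpha\otimes\sigma)$. Here $\sigma$ and $\mu$ are the split and the merge between $\Lambda^c$ and $\Lambda^m\otimes\Lambda^j$. By cyclicity, the partial trace of $h(X)$ is, up to the same sign, that of $(\Lambda^\beta\otimes\sigma\mu)\circ(h_0\otimes\Lambda^j)$ over $\Lambda^mX\otimes\Lambda^jX$. We apply the induction hypothesis first to $\Lambda^j$ and then to $\Lambda^m$.
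\end{proof}

\subsection{An exact functor}\label{sec:exact}

In this subsection we fix $n\ge1$, $N\ge2n^2$ and $X\in\cC$ such that
\begin{equation}\label{eq:hyp}
\bB_X\subset\Young,\qquad \unit^{n^2}\text{ is a local summand of }X,\qquad\dim\Lambda^cX=\binom Nc\;\text{ for }c\le n.
\end{equation}

Let $V$ be the vector representation of $\GL_N$. For partitions $\lambda,\mu$ of size at most $n$, write $[\lambda,\mu]$ for the dominant weight $(\lambda_1,\lambda_2,\ldots,0,\ldots,-\mu_2,-\mu_1)$. These weights form a finite lower set for the dominance order. The $\GL_N$-representations whose dominant weights all lie in this set form a highest weight category $\cA_n$, with costandard objects $\nabla[\lambda,\mu]$. It is closed under duals. Its category $\cT_n$ of tilting objects consists of the direct summands of direct sums of the representations
\begin{equation}\label{eq:mixed}
\Lambda^\alpha V\otimes(\Lambda^\beta V)^*,\qquad|\alpha|,|\beta|\le n.
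\end{equation}
For these facts, and those on good filtrations used below, see \cite{Do} and \cite[II.4, II.A, II.E]{Ja}. As for any highest weight category with finitely many simple objects, $K^b(\cT_n)\to D^b(\cA_n)$ is an equivalence, and every object has a finite coresolution by objects with a good filtration.

\begin{lemma}\label{lem:Psi}
There is a triangulated functor $\Psi:D^b(\cA_n)\to D^b(\cC)$ with the following properties.
\begin{enumerate}
\item It sends $V^{\otimes a}\otimes(V^*)^{\otimes b}$ to $X^{\otimes a}\otimes(X^*)^{\otimes b}$ for $a,b\le n$, and preserves the permutations, evaluations and coevaluations between these objects.
\item $\Psi(W^*)\simeq\Psi(W)^*$.
\item $\Psi(F(V)\otimes G(V)^*)\simeq F(X)\otimes G(X)^*$, naturally in $F,G\in\Pol$ of degree at most $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $N\ge2n$, adjunction gives
\[\Hom_{\GL_N}\big(\Lambda^\alpha V\otimes(\Lambda^\beta V)^*,\Lambda^{\alpha'}V\otimes(\Lambda^{\beta'}V)^*\big)\simeq\Hom_{\Pol}(\Lambda^\alpha\otimes\Lambda^{\beta'},\Lambda^{\alpha'}\otimes\Lambda^\beta).\]
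We send the object \eqref{eq:mixed} to $\Lambda^\alpha X\otimes(\Lambda^\beta X)^*$. On morphisms, we evaluate the right-hand side at $X$ and apply the adjunction in $\cC$. In this description, the composite of two morphisms is the partial trace over $\Lambda^{\beta'}$ of a morphism from $\Pol$, where $\Lambda^{\beta'}$ belongs to the middle object. By Lemma~\ref{lem:trace} and \eqref{eq:hyp}, the partial traces for $V$ and for $X$ are evaluations of one and the same morphism in $\Pol$. We have thus defined a functor. It extends to $\cT_n$ and then to $K^b(\cT_n)$. Properties (1) and (2) hold by construction.

The degree $d$ part of $\Pol$ is also a highest weight category, and its tilting objects are generated by the $\Lambda^\alpha$. Hence $F$ and $G$ are represented by bounded complexes $C$ and $C'$ of tilting objects, functorially up to homotopy. Then $\Psi(F(V)\otimes G(V)^*)=C(X)\otimes C'(X)^*$, and (3) follows from Lemma~\ref{lem:eval}.
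\end{proof}

By Lemma~\ref{lem:koszul}, for partitions $\alpha,\beta$ of size at most $n$, the complex $K(V)_{\alpha,\beta}$ is a resolution of an object $Q_{\alpha,\beta}\in\cA_n$.

\begin{lemma}\label{lem:Q}
\begin{enumerate}
\item $\Psi(Q_{\alpha,\beta})$ is concentrated in degree $0$.
\item There is an embedding $\nabla[\alpha,\beta]\hookrightarrow Q_{\alpha,\beta}$ whose cokernel has a filtration by objects $\nabla[\lambda,\mu]$ with $[\lambda,\mu]>[\alpha,\beta]$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:Psi}(3), the functor $\Psi$ sends $S^{\alpha'}V\otimes S^{\beta'}V^*=S^{\alpha'}(V)\otimes\Gamma^{\beta'}(V)^*$ to $S^{\alpha'}X\otimes S^{\beta'}X^*$. It also sends the quotient map from $V^{\otimes|\alpha'|}\otimes(V^*)^{\otimes|\beta'|}$ to the corresponding quotient map for $X$. Multiplication by $c_{ij}$ is induced on these quotients by a coevaluation and a permutation, so it is preserved by Lemma~\ref{lem:Psi}(1). Therefore $\Psi$ sends the terms and differentials of $K(V)_{\alpha,\beta}$ to those of $K(X)_{\alpha,\beta}$. The cohomology of $\Psi(Q_{\alpha,\beta})$ is thus the cohomology of the latter complex, and (1) follows from Lemma~\ref{lem:koszul}.

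The terms of $K(V)_{\alpha,\beta}$ have good filtrations, and the cokernel of an embedding between modules with good filtrations has one too. So $Q_{\alpha,\beta}$ has a good filtration. The resolution also shows that its character does not depend on the characteristic. In characteristic zero, and for $N\ge2n$, the theory of harmonic polynomials gives
\[A_n(V)/(c_{ij})\simeq\bigoplus_{\lambda,\mu}\nabla[\lambda,\mu]\otimes\mathbb S_\lambda(k^n)\otimes\mathbb S_\mu(k^n),\]
see \cite{Ho}. Hence $\nabla[\lambda,\mu]$ occurs in $Q_{\alpha,\beta}$ with multiplicity $K_{\lambda\alpha}K_{\mu\beta}$, a product of Kostka numbers. This is $1$ for $[\lambda,\mu]=[\alpha,\beta]$, and $0$ unless $[\lambda,\mu]\ge[\alpha,\beta]$. A good filtration can be ordered so that the smallest weight is at the bottom, which gives (2).
\end{proof}

\begin{proposition}\label{prop:exact}
Under the assumptions \eqref{eq:hyp}, the functor $\Psi$ restricts to an exact functor $\Omega_X:\cA_n\to\cC$.
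\end{proposition}
\begin{proof}
Let $\mathcal S$ be the class of $W\in\cA_n$ for which $\Psi(W)$ has no cohomology in negative degrees. It is closed under extensions and under kernels of epimorphisms. By Lemma~\ref{lem:Q} and descending induction along the dominance order, it contains every $\nabla[\alpha,\beta]$. It thus contains all objects with a good filtration, and then, by means of finite coresolutions, all of $\cA_n$. Since $\Psi(W)\simeq\Psi(W^*)^*$, there is no cohomology in positive degrees either.
\end{proof}

\subsection{Construction of local isomorphisms}

\begin{proposition}\label{prop:iso}
If $\bB_X=\bB_Y=\Young$ and $\Dim X=\Dim Y$, then $X\sim Y$.
\end{proposition}
\begin{proof}
We may assume that $X$ and $Y$ lie in the same category $\cC$. For $W=V^{\otimes a}\otimes(V^*)^{\otimes b}$, write $W_X=X^{\otimes a}\otimes(X^*)^{\otimes b}$. By its definition, $\cO(X,Y)$ is the quotient of $\bigoplus_{a,b}W_X\otimes W_Y^*$ by the relations that equalise the two morphisms
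\begin{equation}\label{eq:rel}
W'_X\otimes(W'_Y)^*\;\leftarrow\;W_X\otimes(W'_Y)^*\;\to\;W_X\otimes W_Y^*
\end{equation}
induced by $f:W\to W'$. Here $f$ is a permutation, or is given by one evaluation or coevaluation. If $\cO(X,Y)=0$, then the summand $\unit$, with $a=b=0$, already vanishes modulo the relations with $a,b\le n$, for some $n$. We show that this is impossible.

Choose $N\ge2n^2$ congruent to $\Dim X$ modulo a power of $p$ larger than $n$. By Lemma~\ref{lem:eval}, the object $\Lambda^m(\Fr_+^{(r)}X)$ is the value of a non-zero functor in $\Pol$, so it is non-zero for all $m$ and $r$. By Lemmas~\ref{lem:eval} and~\ref{lem:split}, both $X$ and $Y$ therefore satisfy \eqref{eq:hyp}. We obtain exact functors $\Omega_X,\Omega_Y:\cA_n\to\cC$.

Identify $\cA_n$ with the category of modules over a finite dimensional algebra $B$. Then $I=\Omega_Y(B)^*$ is a left $B$-module in $\cC$, that is, an object of $\cC\boxtimes\cA_n$. Each vector $w\in W\in\cA_n$ defines a morphism $B\to W$, and hence a morphism $\Omega_Y(W)^*\to I$. Together these form a morphism
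\[e_W:\Omega_Y(W)^*\boxtimes W\to I\qquad\text{in }\cC\boxtimes\cA_n,\]
which is dinatural in $W$. For the trivial representation, $e_\unit$ is a monomorphism, because $B\to\unit$ is surjective and $\Omega_Y$ is exact. Now apply the exact functor
\[\cC\boxtimes\cA_n\xrightarrow{\cC\boxtimes\Omega_X}\cC\boxtimes\cC\xrightarrow{\otimes}\cC.\]
We obtain an object $I'\in\cC$ and dinatural morphisms $\Omega_X(W)\otimes\Omega_Y(W)^*\to I'$, which for $W=\unit$ give a monomorphism $\unit\to I'$. By Lemma~\ref{lem:Psi}(1), they equalise \eqref{eq:rel} for all $a,b\le n$. So $\unit$ does not vanish modulo these relations.
\end{proof}

\begin{lemma}\label{lem:UV}
The forgetful functor $\cU(V_t)\to\Rep\GL_t$ is an equivalence, for every $t\in\mZ_p$.
\end{lemma}
\begin{proof}
Fix $n$, and choose $N$ for $V_t$ as in the previous proof. For large $i$, the vector representation of $\GL_{n_i}$ satisfies \eqref{eq:hyp}. For this object, $\Psi$ is by construction an equivalence between the tilting objects of the categories $\cA_n$ for $\GL_N$ and for $\GL_{n_i}$. By Proposition~\ref{prop:exact}, it is then an equivalence between the two abelian categories. All of this is defined over $\Fp$. Passing to the ultraproduct, we find that $\Omega_{V_t}:\cA_n\to\Rep\GL_t$ is fully faithful, with image closed under subquotients.

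Proposition~\ref{prop:exact} also applies to $V_t\in\cU(V_t)$, and lifts $\Omega_{V_t}$ to $\cU(V_t)$. As the forgetful functor is exact and faithful, the lift is again fully faithful with image closed under subquotients. In both categories, every object is a subquotient of a direct sum of mixed tensor powers of $V_t$, so it lies in the image of $\cA_n$ for large $n$. The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:young}]
Conditions (1) and (2) are equivalent by Proposition~\ref{prop:iso} and Lemma~\ref{lem:sim}(3). Conditions (2), (3) and (4) are equivalent by Proposition~\ref{prop:U} and Lemma~\ref{lem:UV}.
\end{proof}

\begin{remark}
The proof gives a description of $\cU(X)$ in terms of ordinary general linear groups. It is the union of the highest weight categories $\cA_n$, each formed for any $\GL_N$ with $N\ge2n^2$ and $N\equiv t$ modulo a power of $p$ larger than $n$. This is parallel to the construction in \cite{EHS} by means of the supergroups $\GL(m|n)$.
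\end{remark}

\section{Classification of objects}\label{sec:class}

\subsection{Even tensor categories}

\begin{definition}
A tensor category $\cE$ is {\bf even} if it is Frobenius exact and every non-projective indecomposable module in $\bB^p[\cE]$ is trivial.
\end{definition}

For $p=2$ the second condition is automatic. On an even category we have $\Fr=\Fr_+$, and $\Fr Y$ is the cokernel of the norm map $Y^{\otimes p}\to(Y^{\otimes p})^{C_p}$. Both statements can be checked after applying $\omega$.

The transfers $\Gamma^iY\otimes\Gamma^jY\to\Gamma^{i+j}Y$ make $\bigoplus_d\Gamma^dY$ an algebra. Let $Q^dY$ be the quotient of $\Gamma^dY$ by the {\bf decomposable} part, which is the sum of the products $\Gamma^iY\cdot\Gamma^{d-i}Y$ with $0<i<d$.

\begin{lemma}\label{lem:indec}
For objects $Y,Z$ of an even category and $d>0$, the canonical morphism $\Gamma^dY\otimes\Gamma^dZ\to Q^d(Y\otimes Z)$ is an epimorphism.
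\end{lemma}
\begin{proof}
The composite $\Gamma^d\to\Gamma^i\otimes\Gamma^{d-i}\to\Gamma^d$ is multiplication by $\binom di$. So $Q^d=0$ unless $d=p^r$, which we now assume.

We first show by induction on $r$ that $Q^dY$ is a quotient of $\Fr^rY$. Let $r>0$ and $e=d/p$. The subgroup $H=S_e\wr C_p$ of $S_d$ has index prime to $p$, so the transfer
\[\big((\Gamma^eY)^{\otimes p}\big)^{C_p}=(Y^{\otimes d})^H\to\Gamma^dY\]
is an epimorphism. It sends the image of the norm map to the decomposable part, since $S_e^{\times p}$ is intransitive. Hence $Q^dY$ is a quotient of $\Fr(\Gamma^eY)$. For $0<i<e$, the morphism $\Fr(\Gamma^iY\otimes\Gamma^{e-i}Y)\to\Fr(\Gamma^eY)$ is induced by the transfer from $(S_i\times S_{e-i})\wr C_p$ to $H$. This subgroup is intransitive too, so the image vanishes in $Q^dY$. Since $\Fr$ is exact, $Q^dY$ is a quotient of $\Fr(Q^eY)$, which completes the induction.

Since $p$ divides $\binom di$ for $0<i<d$, the canonical morphism $\Gamma^d\to S^d$ factors through $Q^d$. The composite
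\[\Gamma^dY\otimes\Gamma^dZ\to Q^d(Y\otimes Z)\to S^d(Y\otimes Z)\to S^dY\otimes S^dZ\]
has image $\Fr_+^{(r)}Y\otimes\Fr_+^{(r)}Z$, which is isomorphic to $\Fr^r(Y\otimes Z)$ by (F1) and (F3). By the previous paragraph, its length is at least that of $Q^d(Y\otimes Z)$. The first arrow must therefore be an epimorphism.
\end{proof}

\begin{proposition}\label{prop:even}
Let $\cE$ be an even tensor category.
\begin{enumerate}
\item $\bB[\cE]=\Young$.
\item Every short exact sequence in $\cE$ splits over a cover.
\item Every $X\in\cE$ is locally isomorphic to $V_t$ for a unique $t\in\mN\sqcup\mZ_p$.
\end{enumerate}
\end{proposition}
\begin{proof}
Fix $X\in\cE$. Let $J^d\subset\Gamma^d\uEnd(X)$ be the sum, over all vector spaces $U$, of the images of the composition morphisms
\[\Gamma^d\uHom(U,X)\otimes\Gamma^d\uHom(X,U)\to\Gamma^d\uEnd(X).\]
Taking direct sums of vector spaces shows that $J^i\cdot J^j\subset J^{i+j}$. Taking $U=k$ and using Lemma~\ref{lem:indec} shows that $J^d$ surjects onto $Q^d\uEnd(X)$. By induction on $d$, we find $J^d=\Gamma^d\uEnd(X)$. Now let $M\in\Rep S_d$ be indecomposable and not a Young module. Then $\mD_M(U)=0$ for all $U$, so $J^d$ acts as zero on $\mD_M(X)$ under \eqref{eq:action}. As $J^d$ contains the identity, $\mD_M(X)=0$. This proves (1).

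Part (2) is known from \cite{Co1}, and the argument is short. Let $u:\unit\to W$ be non-zero. Then $\Fr_+^{(r)}(u)\neq0$ for all $r$, so $u$ is not nilpotent in $\Sym W$, and $u$ splits over the cover $(\Sym W)[u^{-1}]$. For a general non-zero monomorphism $A\to B$, apply this to the pushout of $A^*\otimes A\to A^*\otimes B$ along the evaluation.

For (3), note that $\Lambda^m(\Fr_+^{(r)}X)\simeq\Fr^r(\Lambda^mX)$, since $\Fr$ is a twisted tensor functor. By Lemma~\ref{lem:split}, $\unit^m$ is thus a local summand of $X$ whenever $\Lambda^mX\neq0$. Suppose that this holds for all $m$. For every Young module $M$ we have $\mD_M(\unit^m)\neq0$ for large $m$, hence $\mD_M(X)\neq0$. So $\bB_X=\Young$, and $X\sim V_{\Dim X}$ by Theorem~\ref{thm:young}. Otherwise let $m$ be maximal with $\Lambda^mX\neq0$, and write $R\otimes X\simeq R^m\oplus X'$. Then $X'$ is a direct summand of $R\otimes\Lambda^{m+1}X=0$, so $X\sim\unit^m$. Uniqueness holds because $t$ is determined by the vanishing and the dimensions of the $\Lambda^mV_t$.
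\end{proof}

\subsection{Categories of type $\Ver_p$ and $\Ver_4^+$}

\begin{definition}\label{def:type}
A tensor category $\cC$ is {\bf of type $\Ver_p$} if $\bB^p[\cC]\subset\bB^p[\Ver_p]$ and $\Fr$ is exact on $\cC$. For $p=2$, it is {\bf of type $\Ver_4^+$} if $\bB^4[\cC]\subset\bB^4[\Ver_4^+]$ and $\Phi$ is exact on $\cC$.
\end{definition}

\begin{remark}\label{rem:type}
Let $\cV$ be $\Ver_p$ or $\Ver_4^+$.
\begin{enumerate}
\item Every category that fibres over $\cV$ is of type $\cV$. So is any Deligne product of $\cV$ with categories $\Rep\GL_t$, because the conditions can be checked in an ultrapower of $\cV$, as in \S\ref{sec:deligne}.
\item For $p=2$ we have $\bB^2[\Ver_2]=\Rep S_2$, so type $\Ver_2$ just means Frobenius exact.
\item For $p>2$, a Frobenius exact category of moderate growth is of type $\Ver_p$ by \cite{CEO1}. We do not know whether this holds without the assumption on growth, compare \cite[Question~7.3]{CEO1}.
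\end{enumerate}
\end{remark}

\begin{theorem}\label{thm:class}
Let $\cV$ be $\Ver_p$ or $\Ver_4^+$, and let $\cC$ be a tensor category of type $\cV$.
\begin{enumerate}
\item There is a tensor functor $\cC\to\cE\boxtimes\cV$, for some even tensor category $\cE$.
\item For every $X\in\cC$ there is a unique $\mathbf t\in(\mN\sqcup\mZ_p)^{\Indec\cV}$ such that
\[X\;\sim\;V_{\mathbf t}:=\bigoplus_{M\in\Indec\cV}V_{t_M}\otimes M.\]
It is also the unique $\mathbf t$ for which there is a tensor functor $\cU(V_{\mathbf t})\to\cC$ that sends $V_{\mathbf t}$ to $X$.
\end{enumerate}
Every $\mathbf t$ occurs in some category of type $\cV$.
\end{theorem}

We prove part (1) in the next three lemmas. Since $\cV$ is defined over $\Fp$ and twists of even categories are even, it suffices to construct a twisted tensor functor. For $\cV=\Ver_2$, the category $\cC$ is itself even. The common idea is that an exact Frobenius functor is a tensor functor, and so commutes with itself. Iterated Frobenius functors are also central in \cite{Os, CEO1}.

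\begin{lemma}\label{lem:step1}
Let $p>2$ and let $\cC$ be of type $\Ver_p$. Let $\cC'\subset\cC$ be the tensor subcategory of objects $Y$ with $\Fr Y\in\cC\boxtimes\Vecc$. Then $\Fr$ takes values in $\cC'\boxtimes\Ver_p^+$, and the non-projective indecomposable modules in $\bB^p[\cC']$ are trivial or sign representations.
\end{lemma}
\begin{proof}
By \cite{Co3}, the system $\bB_L$ of a simple object $L\in\Ver_p$ is semisimple. Modules induced from proper Young subgroups of $S_p$ are projective, so the non-projective indecomposable modules in $\bB^p[\Ver_p]$ are simple. By \cite{Pe}, the non-projective simple modules are the $\Lambda^jD$ with $0\le j\le p-2$, where $D=D^{(p-1,1)}$. The restriction of $D$ to $C_p$ is the Jordan block of size $p-2$, and $L_{p-2}\in\Ver_p^+$. Hence $\Fr$ takes values in $\cC\boxtimes\Ver_p^+$.

The twisted tensor functor $\Fr$ commutes with the polynomial functor $\Fr_j$, so that
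\[\Fr(\Fr_jX)\simeq\Fr_j(\Fr X)\qquad\text{in }\cC\boxtimes\Ver_p^+.\]
By (F1), for $Y\in\cC$ and $L\in\Ver_p^+$, the object $\Fr_j(Y\boxtimes L)$ is a direct sum of objects $\Fr_aY\boxtimes\Fr_bL$. By (F2), all $\Fr_bL$ lie in $\Vecc$. Therefore $\Fr_jX\in\cC'$.

By Green correspondence, the restriction of $\Lambda^jD$ to $C_p$ has exactly one non-projective Jordan block. If $\Lambda^jD\in\bB^p[\cC']$, this block has size $1$, so $\binom{p-2}{j}\equiv1$ modulo $p$. As $\binom{p-2}{j}\equiv(-1)^j(j+1)$, this forces $j=0$ or $j=p-2$.
\end{proof}

On $\cC'$ we have $\Fr Y=T_{C_p}(Y^{\otimes p})$, and $\Fr Y\in\cC'$. The normaliser of $C_p$ gives an action of $\Fp^\times$ on this functor by monoidal automorphisms. By the lemma, only the trivial and the quadratic character occur. The two eigenspaces give a decomposition $\Fr Y=\Fr_+Y\oplus\Fr_-Y$.

\begin{lemma}\label{lem:step2}
We have $\Fr_+\Fr_-=0=\Fr_-\Fr_+$ on $\cC'$. Consequently, there is a twisted tensor functor $\cC'\to\cE\boxtimes\sVec$ with $\cE$ even.
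\end{lemma}
\begin{proof}
Let $Y\in\cC'$, and index the factors of $M=Y^{\otimes p^2}$ by $(x,y)\in\Fp^2$. Let $H=C_p\wr C_p$ be the group of permutations $(x,y)\mapsto(x+f(y),y+b)$. Let $E<H$ be the group of translations, and $C<E$ the group of translations in $x$.

Write $Y'=(Y^{\otimes p})^{C_p}$ and $Y''=(Y^{\otimes p})_{C_p}$. The morphism $M^H\to M_H$ factors as
\[M^H\twoheadrightarrow\Fr Y'\twoheadrightarrow\Fr\Fr Y\hookrightarrow\Fr Y''\hookrightarrow M_H,\]
where we use exactness of $\Fr$. So $T_H(M)=\Fr\Fr Y$. This object is a subquotient of $T_E(M)$, which in turn is a subquotient of $T_{E/C}(T_C(M))$. Since $\Fr$ is symmetric monoidal, $T_C(M)\simeq(\Fr Y)^{\otimes p}$, so the last object is again $\Fr\Fr Y$. Comparing lengths, we find that $T_E(M)\simeq T_H(M)$ and that $M^H\to T_E(M)$ is an epimorphism.

The group $\GL_2(\Fp)$ normalises $E$, so it acts on $T_E(M)$. The transvection $(x,y)\mapsto(x+y,y)$ lies in $H$ and hence acts trivially. So does its normal closure $\SL_2(\Fp)$. On the other hand, for characters $\epsilon,\eta\in\{+,-\}$, the element $(x,y)\mapsto(ax,a^{-1}y)$ acts on the summand $\Fr_\epsilon\Fr_\eta Y$ of $T_H(M)$ by $\eta(a)^p\epsilon(a)^{-1}$. This summand must therefore vanish if $\epsilon\neq\eta$.

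The objects of $\cC'\boxtimes\sVec$ that are annihilated by $\Fr_-$ form an even tensor subcategory $\cE$. By the above, it contains $\Fr_+Y\boxtimes\unit$ and $\Fr_-Y\boxtimes\bar\unit$. Consider the composite
\[\cC'\xrightarrow{\Fr}\cC'\boxtimes\Rep(\mZ/2)\to\cC'\boxtimes\sVec\boxtimes\sVec,\]
where the second functor sends the non-trivial character to $\bar\unit\boxtimes\bar\unit$. It takes values in $\cE\boxtimes\sVec$.
\end{proof}

\begin{lemma}\label{lem:step4}
Let $p=2$ and let $\cC$ be of type $\Ver_4^+$. Then $\Phi$ takes values in $\cE\boxtimes\Ver_4^+$ for an even tensor subcategory $\cE\subset\cC$. Writing $\Phi X=(\mF(X),\delta)$, we have natural isomorphisms
\begin{equation}\label{eq:Phi}
\im\delta\simeq\Fr_{\odd}X,\qquad\ker\delta/\im\delta\simeq\Fr_+^{(2)}X.
\end{equation}
\end{lemma}
\begin{proof}
By (F4), on $\Ver_4^+$ the functor $\Phi$ is a twisted tensor functor to $\Ver_4$. It sends $P$ to a self-extension of $\unit$. This is not split, because $\Ver_4^+$ does not fibre over $\Vecc$. Hence $\Theta$ sends $\bB^4[\Ver_4^+]$ into $\Ver_4^+$. The additive polynomial functors $\im\delta$ and $\ker\delta/\im\delta$ take the values $(0,\unit)$ and $(\unit,0)$ on the pair $(\unit,P)$. By (F5) they are isomorphic to $\Fr_{\odd}$ and $\Fr_+^{(2)}$, as functors on $\bB^4[\Ver_4^+]$. Since this category contains $\bB^4[\cC]$, we obtain \eqref{eq:Phi} on $\cC$.

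Let $\cE\subset\cC$ be the tensor subcategory of objects $Y$ with $\Phi Y\in\cC\boxtimes\Vecc$. On $\cE$, the functor $\Phi$ is $\Fr_+^{(2)}$ by \eqref{eq:Phi}, and it is faithful. So for a non-zero $u:\unit\to Y$ in $\cE$ we have $u^4\neq0$ in $\Sym Y$. Then $u^2\neq0$, which means $\Fr(u)\neq0$. By (F1), $\cE$ is Frobenius exact, and hence even.

It remains to show that $\mF(X)\in\cE$. As $\Phi$ is a twisted tensor functor, $\Phi(\mF(X))\simeq\mF'(Z)$, where $Z=\Phi X$ and $F'$ is a twist of the polynomial functor $F=\omega\Theta$. By (F4), $F'$ is additive on every tensor category. The natural endomorphism $\delta$ of the objects of $\cC\boxtimes\Ver_4^+$ acts on $Z^{\otimes4}$ as the sum of its actions on the four factors. This $S_4$-equivariant morphism factors through the summand of $(Z\oplus Z)^{\otimes4}$ that has exactly one factor from the second copy of $Z$. An additive polynomial functor annihilates that summand. Hence $\delta$ acts as zero on $\mF'(Z)$, as required.
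\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Part (1) follows from Lemmas~\ref{lem:step1} and~\ref{lem:step2} for $\Ver_p=\sVec\boxtimes\Ver_p^+$ with $p>2$, and from Lemma~\ref{lem:step4} for $\Ver_4^+$.

For the existence of $\mathbf t$, we may assume $X\in\cE\boxtimes\cV$ by Lemma~\ref{lem:sim}(1). We claim that $X\sim\bigoplus_MY_M\boxtimes M$ for certain $Y_M\in\cE$. This is clear for the semisimple category $\Ver_p$. For $\Ver_4^+$ write $X=(Y,\delta)$. By Proposition~\ref{prop:even}(2), the filtration $\im\delta\subset\ker\delta\subset Y$ splits over a cover in $\cE$, and over this cover
\[X\simeq(\ker\delta/\im\delta)\boxtimes\unit\;\oplus\;\im\delta\boxtimes P.\]
Now Proposition~\ref{prop:even}(3) and Lemma~\ref{lem:sim}(2) give $X\sim V_{\mathbf t}$.

For uniqueness, it suffices by Lemma~\ref{lem:sim}(2) and Proposition~\ref{prop:even}(3) to recover each $V_{t_M}$ from $V_{\mathbf t}$ by polynomial functors. Since $\Rep\GL_t$ is even and defined over $\Fp$, we have $\Fr_+^{(r)}V_t\sim V_t$. For $\Ver_4^+$, the functor $\Phi$ is additive and monoidal, with $\Phi(V_t)\simeq\Fr_+^{(2)}V_t\boxtimes\unit$ and $\Phi(P)\simeq\unit\boxtimes P$. So \eqref{eq:Phi} gives
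\[\Fr_+^{(2)}V_{\mathbf t}\sim V_{t_\unit},\qquad\Fr_{\odd}V_{\mathbf t}\sim V_{t_P}.\]
For $\Ver_p$ with $p>2$, abbreviate $t_{L_i}$ to $t_i$. For odd $i$, facts (F1) and (F2), together with $\Fr(\bar\unit)=\bar\unit\boxtimes\unit$, give $\Fr_iV_{\mathbf t}\sim V_{t_i}\oplus V_{t_{p-i}}\otimes\bar\unit$. Since $\Fr_+$ is additive and annihilates $V_t\otimes\bar\unit$, we find
\[\Fr_+\Fr_iV_{\mathbf t}\sim V_{t_i},\qquad\Fr_+(\bar\unit\otimes\Fr_iV_{\mathbf t})\sim V_{t_{p-i}}.\]

The statement on tensor functors is Proposition~\ref{prop:U}, and the last sentence of the theorem is Remark~\ref{rem:type}(1).
\end{proof}

\subsection{Universal categories}

We arrive at the analogue of the characteristic zero statement from the introduction.

\begin{corollary}
Let $X$ and $Y$ be objects of tensor categories of type $\cV$. There is a tensor equivalence $\cU(X)\simeq\cU(Y)$ that sends $X$ to $Y$ if and only if $\bB_X=\bB_Y$ and $\dim\mF(X)=\dim\mF(Y)$ for every polynomial functor $F$.
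\end{corollary}
\begin{proof}
The conditions are necessary by Proposition~\ref{prop:U} and Lemma~\ref{lem:sim}. Conversely, $\bB_X$ determines which polynomial functors annihilate $X$. The proof of Theorem~\ref{thm:class} reads off $\mathbf t$ from the vanishing and the dimensions of the exterior powers of certain polynomial functors of $X$. Up to factors $\bar\unit$, these are again polynomial functors of $X$, see \cite[\S 3.2]{CH}. So $X\sim Y$, and Proposition~\ref{prop:U} applies.
\end{proof}

\begin{example}
Let $p=2$. The universal categories $\cU(X)$ that are Frobenius exact are precisely $\Rep\GL_n$ with $n\in\mN$ and $\Rep\GL_t$ with $t\in\mZ_2$. In particular, every object of a semisimple tensor category is the image of the generator of exactly one of them.
\end{example}

\begin{example}
Let $p=2$. The objects in categories of type $\Ver_4^+$ are locally the $V_s\oplus V_t\otimes P$, with $s,t\in\mN\sqcup\mZ_2$. For $s,t\in\mN$, the universal category is the representation category of the group $\GL(s+tP)$ considered in \cite{CH}. In the remaining cases, it is the universal category of an ultraproduct of objects $m_i\unit+n_iP$, and it depends only on the limits of $m_i$ and $n_i$ in $\mN\sqcup\mZ_2$. Note that $V_0$ and $V_0\oplus V_0\otimes P$, with $0\in\mZ_2$, have the same $2$-adic dimension but are distinguished by $\Fr_{\odd}$. So the condition on $\bB_X$ in Theorem~\ref{thm:young} cannot be replaced by the condition that no classical symmetric or exterior power of $X$ vanishes.
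\end{example}

\end{document}
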